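\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{lemmaB}{Lemma B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Discrete random walk models of infinite order\\ for space-time fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Random walks discrete in space and time are explicit, conservative and non-negative schemes for the diffusion equation with a Riesz--Feller derivative of order $\alpha$ and skewness $\theta$ and a Caputo derivative of order $\beta$. We show that non-negativity places no limit on their order. For all admissible parameters except those of standard diffusion and standard drift, we construct a walk with mesh-independent transition probabilities that converges to the Green function faster than every power of the mesh width, away from the source point if $\beta<1$. For $\beta=1$ and non-extremal skewness the convergence is exponential in the number of steps. For time fractional diffusion, jumps to nearest neighbours suffice. We also obtain difference quotients of infinite order, with non-negative weights, for both fractional derivatives. For standard diffusion no Markovian walk has infinite order.
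\end{abstract}

\section{Introduction}

An explicit scheme for the heat equation whose coefficients are non-negative and add up to one describes a random walker on the grid. This sign condition costs accuracy: a difference quotient for the second derivative with non-negative off-centre weights has order at most two.

Gorenflo, Mainardi, Moretti, Pagnini and Paradisi \cite{GMMPP} constructed such walks for the \emph{space-time fractional diffusion} equation, mainly from first-order Gr\"unwald--Letnikov formulas. Convergence proofs for the space fractional and time fractional cases are in \cite{GM99,GA07}. Formulas of high order are now available when signs are ignored, see e.g.\ \cite{Lam,JLZ}. Under the sign condition, the best results known to us are the following.

In space, fractional centred differences, that is, powers of the discrete Laplacian, have order two in the symmetric case \cite{CD,dTEJ,CJL}. A quadrature in \cite{dTEJ} has order $7(4-\alpha)/11$, and a one-sided scheme of order $\alpha$ suited to bounded domains is given in \cite{BKP}. The symmetric spectral weights of Huang and Oberman \cite{HO} have infinite order and are non-negative for $\alpha\le1$, but they change sign for $1<\alpha<2$. In time, the L1 formula has order $2-\beta$ \cite{LX}, and under the weaker condition of inverse monotonicity the order $3-\beta$ is reached \cite{Kop}. Walks with Sibuya waiting times are studied in \cite{NHA}. Sidorenko and Kolokoltsov \cite{SK} treat much more general spatial motions, with rates below first order in the step of operational time.

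The closest earlier idea is due to Chiarini, Jara and Ruszel \cite{CJR}. They ``repair'' a heavy-tailed lattice law by cancelling the quadratic term of its characteristic function, and obtain a local limit theorem of first order in the time step. When that term has the unfavourable sign they alter the limit law instead of the walk, and they suggest that further terms could be matched. That matching pseudo-moments accelerates convergence to a stable law is classical \cite{CW}.

Here we remove every restriction on the order. Let $G$ be the Green function. Let $y_j(t_n)$ be the probability of finding the walker at $x_j=jh$ at time $t_n=n\tau$, where $\tau^\beta=\mu h^\alpha$ as in \cite{GMMPP}.

\medskip\noindent
\textbf{Main result.} \emph{Let $\alpha,\theta,\beta$ be admissible and $\mu>0$. If $\beta=1$, assume that $(\alpha,\theta)\ne(2,0),(1,\pm1)$. Then there is a random walk, with transition probabilities independent of $h$, such that for all $N$ and all $\varepsilon>0$}
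\begin{equation}\label{main}
\sup_{t_n\ge\varepsilon,\ |x_j|\ge\varepsilon}\ \bigl|h^{-1}y_j(t_n)-G(x_j,t_n)\bigr|=O(h^N),\qquad h\to0 .
\end{equation}

This follows from the sharper Theorems 1--3. For \emph{strictly space fractional diffusion} the walk is Markovian and no restriction on $x_j$ is needed. For \emph{strictly time fractional diffusion} it is the nearest-neighbour walk with suitable integer waiting times. For \emph{strictly space-time fractional diffusion} both jumps and waiting times have power tails, and infinite order also holds for smooth initial data.

The mechanism is simple. To change the $l$-th moment of a law by a fixed amount, using sites at distance about $R$, one needs weights of size $R^{-1-l}$. A power tail of index $\gamma$ offers weights of size $R^{-1-\gamma}$. Hence every moment of order $l>\gamma$ can be adjusted at will, in either direction, without losing positivity.

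Sections 2 and 3 recall the equation and its Green function. Section 4 treats the Markovian models and Section 5 the non-Markovian ones. Section 6 discusses the scope of the results. Appendix A proves the statement on moments, and Appendix B compares discrete with continuous time.

\section{The fractional diffusion equation}

We consider
\begin{equation}\label{eq}
{}_tD_*^\beta u={}_xD_\theta^\alpha u,\qquad 0<\alpha\le2,\quad|\theta|\le\min\{\alpha,2-\alpha\},\quad0<\beta\le1,
\end{equation}
for $x\in\R$ and $t>0$. The Caputo derivative has Laplace transform $s^\beta\widetilde u(s)-s^{\beta-1}u(0^+)$. With $\widehat u(\kappa)=\int e^{i\kappa x}u(x)\,dx$, the Riesz--Feller derivative has symbol $-\psi$, where
\[
\psi(\kappa)=|\kappa|^\alpha e^{i(\operatorname{sign}\kappa)\theta\pi/2}.
\]
For sequences we write $\widehat q(\kappa)=\sum_kq_ke^{ik\kappa}$. Put
\[
C_\pm=\pi^{-1}\,\Gamma(1+\alpha)\sin\bigl[(\alpha\mp\theta)\pi/2\bigr]\ge0 .
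\]
Both constants vanish exactly at the points $(\alpha,\theta)=(2,0),(1,\pm1)$, where the space derivative is $d^2/dx^2$ or $\pm d/dx$. We call these points \emph{local} and all others \emph{non-local}. Both constants are positive exactly at the \emph{interior} points, $|\theta|<\min\{\alpha,2-\alpha\}$. At a non-local point $|\theta|<1$, so that $\Re\psi(\kappa)\ge c|\kappa|^\alpha$, and
\begin{equation}\label{psi}
-\psi(\kappa)=\begin{cases}\Gamma(-\alpha)\bigl[C_+(-i\kappa)^\alpha+C_-(i\kappa)^\alpha\bigr],&\alpha\ne1,\\[2pt]
-\pi C_+|\kappa|-i\kappa\sin(\theta\pi/2),&\alpha=1\quad(C_+=C_-).\end{cases}
\end{equation}

Throughout, $c$, $C$ and $C_N$ are positive constants that may depend on $\alpha,\theta,\beta,\mu$, but not on $h,j,n$. A \emph{cut-off} is an even smooth function $\chi$, with $0\le\chi\le1$, that equals $1$ near $0$ and is supported in $(-1,1)$.

Let $u(\omega)$ be smooth for small real $\omega\neq0$. We call $u$ \emph{moderate} if each of its derivatives is $O(|\omega|^{-M})$ for some $M$, and \emph{flat} if each of them is $O(|\omega|^M)$ for every $M$. The function itself counts as the derivative of order zero. We write $u\simeq v$ if $u-v$ is flat. A flat function times a moderate one is flat. If $u$ is moderate and $|u|\ge c|\omega|^M$, then $1/u$ and any smooth branch of $\sqrt u$ are moderate. Thus, among moderate functions, $\simeq$ is preserved by sums, products and such reciprocals.

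\section{The Green function on the grid}

We use the following facts from \cite{MLP,MMP}. The Green function has Fourier transform $E_\beta(-\psi(\kappa)t^\beta)$, where $E_\beta$ is the Mittag-Leffler function. Its Fourier--Laplace transform is $s^{\beta-1}/(s^\beta+\psi(\kappa))$. For $0<\beta<1$,
\begin{equation}\label{M}
E_\beta(-\lambda)=\int_0^\infty e^{-\lambda\xi}M_\beta(\xi)\,d\xi,\qquad\Re\lambda\ge0,
\end{equation}
where the Wright-type function $M_\beta$ is a bounded, continuous and rapidly decreasing probability density on $[0,\infty)$.

Fix $\mu>0$ and let $\tau^\beta=\mu h^\alpha$. By self-similarity,
\[
g_j(t):=h\,G(jh,t\tau)=G(j,\mu^{1/\beta}t)
\]
does not depend on $h$. We write $y_j(n)$ for $y_j(t_n)$, and we have to compare it with $g_j(n)$.

At a non-local point put
\[
S_j(v)=\frac1{2\pi}\int_\R e^{-ij\kappa-v\mu\psi(\kappa)}\,d\kappa,\qquad v>0.
\]
Then $g_j=S_j$ for $\beta=1$, while for $\beta<1$ formula \eqref{M} gives
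\begin{equation}\label{sub}
g_j(t)=\int_0^\infty M_\beta(\xi)\,S_j(\xi t^\beta)\,d\xi,\qquad j\ne0 .
\end{equation}

At a local point, with $\beta<1$ and $j\neq0$, the function $g_j$ is expressed through $M_{\beta/\alpha}$ and is bounded and continuous for $t>0$. With $r=(s^\beta/\mu)^{1/\alpha}$, its Laplace transform is
\begin{equation}\label{loc}
\widetilde g_j(s)=\frac r{2s}\,e^{-r|j|}\quad(\alpha=2),\qquad
\widetilde g_j(s)=\frac rs\,e^{-rj}\quad(\alpha=1,\ \theta=-1,\ j>0).
\end{equation}
In the second case $g_j=0$ for $j<0$. The case $\alpha=1$, $\theta=1$ is its mirror image and needs no separate treatment.

\section{Random walk models for the Markovian case}

For $\beta=1$ we keep the transition law of \cite{GMMPP}:
\begin{equation}\label{markov}
y_j(n+1)=\sum_kp_k\,y_{j-k}(n),\qquad y_j(0)=\delta_{j0},\qquad p_k\ge0,\quad\sum_kp_k=1 .
\end{equation}

\subsection{The obstruction for standard diffusion}

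The following elementary observation explains why standard diffusion is excluded.

\begin{proposition}
Let $\alpha=2$ and $\beta=1$. There is no choice of $\mu$ and $p$ for which $\sum_j|y_j(n)-g_j(n)|=O(n^{-N})$ for all $N$.
\end{proposition}

\begin{proof}
Poisson summation gives $\sum_jg_j(n)e^{ij\kappa}=\sum_me^{-\mu n(\kappa+2\pi m)^2}$. The estimate would therefore imply $\widehat p(\kappa)^n=e^{-\mu n\kappa^2}+O(n^{-N})$, uniformly for $|\kappa|\le1$. Take $n=\lfloor\kappa^{-2}\rfloor$ and divide the relation for $n+1$ by that for $n$. We obtain $\widehat p(\kappa)=e^{-\mu\kappa^2}+O(|\kappa|^N)$ for all $N$.

The central difference quotients of even order of $\widehat p$ at $0$ then stay bounded. By Fatou's lemma, $p$ has all moments, and these must be the moments of a Gaussian law. That law is determined by its moments, and it is not carried by $\Z$.
\end{proof}

\subsection{A jump law that reproduces the symbol}

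\begin{lemma}\label{jump}
Let $(\alpha,\theta)$ be non-local. There is a probability law $q$ on $\Z$ such that $\varphi=1-\widehat q$ is smooth and has positive real part outside $2\pi\Z$, and
\[
\varphi\simeq\mu\psi .
\]
At an interior point we can choose $q$ so that $\varphi=\mu\psi$ in a neighbourhood of $0$.
\end{lemma}

\begin{proof}
\emph{The singular part.} Choose $K\ge2$ with $\mu(C_++C_-)\sum_{k\ge K}k^{-1-\alpha}\le1/2$, and set
\[
q^0_{\pm k}=\mu C_\pm k^{-1-\alpha}\quad(k\ge K),\qquad q^0_k=\frac1{8K}\quad(|k|<K).
\]
The total mass is at most $3/4$. The polylogarithm $\sum_{k\ge1}k^{-1-\alpha}z^k$ continues analytically to $\mathbb C\setminus[1,\infty)$, so $\widehat{q^0}$ is smooth outside $2\pi\Z$. Moreover, for $\alpha\ne1$, $\Re s\ge0$ and $|s|<2\pi$, we have \cite[\S1.11]{HTF}
\[
\sum_{k\ge1}\frac{e^{-ks}}{k^{1+\alpha}}=\Gamma(-\alpha)s^\alpha+\sum_{l\ge0}\zeta(1+\alpha-l)\frac{(-s)^l}{l!} .
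\]
For $\alpha=1$ we use $\sum_{k\ge1}k^{-2}\cos k\kappa=\pi^2/6-\pi|\kappa|/2+\kappa^2/4$, valid for $|\kappa|\le2\pi$. In either case \eqref{psi} shows that $\widehat{q^0}+\mu\psi$ is analytic at $0$. Replacing $\kappa$ by $-\kappa$ conjugates this function, so its $l$-th derivative at $0$ is a real multiple of $i^l$.

\emph{Mass and mean.} A non-negative measure of given positive mass, carried by two consecutive integers, can have any prescribed first moment. We add the missing mass to $q^0$ in this way and obtain a probability law $q^1\ge q^0$ for which
\[
D:=1-\mu\psi-\widehat{q^1}
\]
is analytic at $0$ and satisfies $D(0)=D'(0)=0$. Write $D^{(l)}(0)=i^lm_l$ with real $m_l$.

\emph{Higher moments.} By reflection we may suppose that $C_+>0$. Since $\alpha<2$ and $m_0=m_1=0$, Lemma A applies with $\gamma=\alpha$. It gives a rapidly decreasing sequence $d$, supported in $k\ge K$, with moments $m_l$ and with $|d_k|\le\mu C_+k^{-1-\alpha}\le q^1_k$. Hence $q=q^1+d$ is a probability law. The function $\widehat d$ is smooth and has the same Taylor series as $D$, so $\varphi-\mu\psi=D-\widehat d$ is flat. Finally, $\Re\varphi\ge q_1(1-\cos\kappa)$ and $q_1>0$.

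\emph{Interior points.} Now $q^1_k\ge c(1+|k|)^{-1-\alpha}$ for all $k\in\Z$. Take a cut-off $\chi$ and a large $R$, and define the real sequence $d$ instead by
\[
\widehat d(\kappa)=\chi(R\kappa)D(\kappa),\qquad|\kappa|\le\pi .
\]
Since $D=O(\kappa^2)$, the $L^1$ norm of $\widehat d$ is $O(R^{-3})$ and that of its third derivative is $O(1)$. Therefore
\[
|d_k|\le C\max\{R,|k|\}^{-3}\le CR^{\alpha-2}(1+|k|)^{-1-\alpha}.
\]
For large $R$ this is at most $q^1_k/2$. As $\widehat d(0)=0$, the sum $q=q^1+d$ is a probability law with $q_1>0$, and $\varphi=\mu\psi$ near $0$.
\end{proof}

From now on $q$ denotes this law, in its second version at interior points. It yields a difference quotient of infinite order with non-negative weights. Indeed, $|\varphi(\kappa)-\mu\psi(\kappa)|\le C_N|\kappa|^N$ on $\R$ for every $N\ge2$. Fourier inversion then gives, for Schwartz functions $u$,
\begin{equation}\label{RF}
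\Bigl|\frac1{\mu h^\alpha}\sum_kq_k\bigl[u(x-kh)-u(x)\bigr]-{}_xD^\alpha_\theta u(x)\Bigr|\le C_Nh^{N-\alpha}\int_\R|\kappa|^N|\widehat u(\kappa)|\,d\kappa .
\end{equation}

\subsection{The model for strictly space fractional diffusion}

Let $q^{*m}$ denote the $m$-fold convolution power of $q$. For $v>0$ define the probability law
\[
Q_j(v)=e^{-v}\sum_{m\ge0}\frac{v^m}{m!}\,q^{*m}_j=\frac1{2\pi}\int_{-\pi}^\pi e^{-ij\kappa-v\varphi(\kappa)}\,d\kappa .
\]

\begin{lemma}\label{kernel}
If $v\ge1$, or if $v>0$ and $j\ne0$, then for every $N$
\[
|Q_j(v)-S_j(v)|\le C_N(1+v)^{-N}(1+|j|)^{-N}.
\]
At interior points the factor $(1+v)^{-N}$ can be replaced by $e^{-cv}$.
\end{lemma}

\begin{proof}
Take a cut-off $\chi$ on whose support $\Re\varphi\ge c|\kappa|^\alpha$. At interior points we also require $\varphi=\mu\psi$ there. Then
\[
2\pi(Q_j-S_j)=\int_\R e^{-ij\kappa}\Theta_1\,d\kappa+\int_{-\pi}^\pi e^{-ij\kappa}\Theta_2\,d\kappa-\int_\R e^{-ij\kappa}\Theta_3\,d\kappa,
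\]
where $\Theta_2=(1-\chi)e^{-v\varphi}$, $\Theta_3=(1-\chi)e^{-v\mu\psi}$ and
\begin{equation}\label{theta}
\Theta_1=\chi\,(e^{-v\varphi}-e^{-v\mu\psi})=-\chi\,v\,(\varphi-\mu\psi)\int_0^1e^{-v[\lambda\varphi+(1-\lambda)\mu\psi]}\,d\lambda .
\end{equation}
Since $\varphi-\mu\psi$ is flat and $\varphi,\psi$ are moderate, $\Theta_1$ is smooth on $\R$. For every $M$,
\[
|\partial_\kappa^N\Theta_1|\le C_{N,M}\,|\kappa|^M(1+v)^{N+1}e^{-cv|\kappa|^\alpha}\le C_{N,M}(1+v)^{N+1-M/\alpha}.
\]
At interior points $\Theta_1=0$.

The function $\Theta_2$ has a smooth periodic extension, and $|\partial_\kappa^N\Theta_2|\le C_Ne^{-cv}$ because $\Re\varphi\ge c$ on its support.

Finally, $|\partial_\kappa^Ne^{-v\mu\psi}|\le C_N|\kappa|^{-N}e^{-cv|\kappa|^\alpha}$. Hence $\int|\partial_\kappa^N\Theta_3|\,d\kappa\le C_Ne^{-cv}$ for $N\ge2$ and all $v>0$, and also for $N=0$ when $v\ge1$.

For $j\ne0$ we integrate by parts $N\ge2$ times. For $j=0$ we use the bounds with $N=0$.
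\end{proof}

We now choose $p_k=Q_k(1)$ in \eqref{markov}. Then $y_j(n)=Q_j(n)$, and summing Lemma~\ref{kernel} over $j$ gives our first theorem.

\begin{theorem}
Let $\beta=1$, let $(\alpha,\theta)$ be non-local and let $\mu>0$. For all $N$ and $n\ge1$,
\[
\sum_{j\in\Z}\bigl|y_j(t_n)-hG(x_j,t_n)\bigr|\le C_Nn^{-N}.
\]
At interior points the sum is at most $Ce^{-cn}$, where $n=t_n/(\mu h^\alpha)$.
\end{theorem}

For $\theta=0$ the exponential rate is optimal up to the value of $c$. By Poisson summation, $\sum_jg_j(n)\ge1+2e^{-\mu(2\pi)^\alpha n}$, whereas the probabilities of any walk add up to $1$.

\section{Random walk models for the non-Markovian case}

Let $0<\beta<1$. The walker of \cite{GMMPP} realizes memory by returning to earlier positions. Ours realizes it by waiting, as in \cite{NHA}. Its first waiting time has law $f$ and all later ones have law $w$, both on $\{1,2,\dots\}$. Each waiting time ends with a jump of law $p$, and all these variables are independent. The separate first law plays the role of the starting corrections of convolution quadrature \cite{JLZ}.

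Put $\bar w_n=\sum_{k>n}w_k$ and $\bar f_n=\sum_{k>n}f_k$, and let $\delta$ be the unit mass at $0$. Conditioning on the first waiting time gives the transition law
\begin{equation}\label{renew}
\begin{aligned}
y^\circ(n)&=\bar w_n\,\delta+\sum_{k=1}^nw_k\;p*y^\circ(n-k),\\
y(n)&=\bar f_n\,\delta+\sum_{k=1}^nf_k\;p*y^\circ(n-k),
\end{aligned}
\end{equation}
where $y^\circ$ belongs to the walk with $f=w$. This scheme is explicit, conservative and non-negativity preserving.

Let $\nu_n$ count the jumps up to and including step $n$, and let $F,W$ be the generating functions of $f,w$. Then $y(n)=\sum_m\mathbb P(\nu_n=m)\,p^{*m}$ and
\begin{equation}\label{count}
\sum_{n\ge0}\mathbb P(\nu_n=m)\,z^n=\frac{F(z)\,[1-W(z)]}{1-z}\,W(z)^{m-1},\qquad m\ge1 .
\end{equation}

\subsection{Waiting times with a prescribed transform}

\begin{lemma}\label{wait}
Let $\Phi(s)=H(s^\beta)U(s)$, where $H$ and $U$ are analytic at $0$ with real Taylor coefficients, $H(0)=U(0)=1$ and $H'(0)<0$. There is a probability law $w$ on $\{1,2,\dots\}$, with $0<w_k\le Ck^{-1-\beta}$, such that $W(e^{-i\omega})$ is smooth outside $2\pi\Z$ and
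\[
W(e^{-i\omega})\simeq\Phi(i\omega).
\]
\end{lemma}

\begin{proof}
We take the singular part from the jump of $\Phi$ across the negative axis, a standard device (compare \cite{BKP}). As $\xi\downarrow0$,
\[
\rho(\xi):=-\frac1\pi\Im\Phi(\xi e^{i\pi})\sim|H'(0)|\,\frac{\sin\pi\beta}\pi\,\xi^\beta .
\]
For small $\xi_0\in(0,1)$, the numbers
\[
w^0_k=\int_0^{\xi_0}e^{-k\xi}\rho(\xi)\,d\xi,\qquad k\ge1,
\]
therefore lie between two positive multiples of $k^{-1-\beta}$, and their sum is less than $1$. Their transform is
\begin{equation}\label{w0}
\sum_{k\ge1}w^0_ke^{-ks}=\int_0^{\xi_0}\frac{\rho(\xi)\,d\xi}{e^{s+\xi}-1},
\end{equation}
which is analytic at the points of the imaginary axis outside $2\pi i\Z$. Cauchy's formula on the disc $|s|<\xi_0$, slit along the negative axis, gives
\begin{equation}\label{key}
\Phi(s)=\int_0^{\xi_0}\frac{\rho(\xi)\,d\xi}{s+\xi}+\frac1{2\pi i}\int_{|s'|=\xi_0}\frac{\Phi(s')\,ds'}{s'-s}.
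\end{equation}
The last term is analytic at $0$, and $1/(e^x-1)-1/x$ is analytic for $|x|<2\pi$. So \eqref{w0} and \eqref{key} differ by a function analytic at $0$.

Add the missing mass at $k=1$ to obtain a probability law $w^1$. Then $D(s)=\Phi(s)-\sum_kw^1_ke^{-ks}$ is analytic at $0$, has real coefficients, and vanishes at $0$. Lemma A, with $\gamma=\beta<1$ and $m_l=(-1)^lD^{(l)}(0)$, gives a rapidly decreasing sequence $d$ with $|d_k|\le w_k^1/2$ and $\sum_kd_ke^{-ik\omega}\simeq D(i\omega)$. We take $w=w^1+d$.
\end{proof}

Any such law satisfies
\begin{equation}\label{Wb}
|1-W(z)|\le C|1-z|^\beta\quad(|z|\le1),\qquad|W(e^{-i\omega})|\le1-c|\omega|^\beta\quad(|\omega|\le\pi),
\end{equation}
and $|W(z)|<1$ on the closed unit disc except at $z=1$. The first bound follows from $|1-z^k|\le\min\{2,k|1-z|\}$. The strict inequality follows from $w_1,w_2>0$. Together with $\Re(i\omega)^\beta=|\omega|^\beta\cos(\pi\beta/2)$, it gives the second bound.

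The choice $\Phi=1-s^\beta$ yields the counterpart of \eqref{RF}. If $u\in C^\infty(\R)$ is constant for $t\le0$, then for every $N$
\begin{equation}\label{Cap}
\tau^{-\beta}\sum_{k\ge1}w_k\bigl[u(t)-u(t-k\tau)\bigr]={}_tD^\beta_*u(t)+O(\tau^N).
\end{equation}
To see this, subtract the constant and modify $u$ beyond $t$ so that it has compact support. The two symbols, $\tau^{-\beta}[1-W(e^{-i\omega\tau})]$ and $(i\omega)^\beta$, differ by $O(\tau^{M-\beta}|\omega|^M)$ for every $M\ge1$.

For our walks we apply Lemma~\ref{wait} twice, so that with $s=i\omega$
\begin{equation}\label{WF}
W(e^{-s})\simeq H_W(s^\beta),\qquad F(e^{-s})\simeq H_F(s^\beta)\,\frac{1-e^{-s}}s .
\end{equation}
The functions $H_W(\sigma)$ and $H_F(\sigma)$ are listed below, with $r=(\sigma/\mu)^{1/\alpha}$.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}
\hline
case & jumps & $H_W$ & $H_F$\\\hline
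$\alpha=2$ & $p_{\pm1}=1/2$ & $1/\cosh r$ & $(r/2)\coth(r/2)/\cosh r$\\
$\alpha=1$, $\theta=-1$ & $p_1=1$ & $e^{-r}$ & $r/(e^r-1)$\\
non-local & $p=q$ & $1/(1+\sigma)$ & $1/(1+\sigma)$\\\hline
\end{tabular}
\end{center}

All entries are analytic at $\sigma=0$ and equal to $1$ there. Their derivatives at $0$, row by row, are $-1/(2\mu)$ and $-5/(12\mu)$; $-1/\mu$ and $-1/(2\mu)$; $-1$ and $-1$. So Lemma~\ref{wait} applies.

Two of these choices have continuous-time precedents. The function $1/\cosh r$ is the transform of the exit time of time-changed Brownian motion from $(-1,1)$. The function $1/(1+s^\beta)$ belongs to the Mittag-Leffler waiting time of Hilfer and Anton \cite{HA}.

We shall apply Lemma B in a sector $|\arg s|<\phi$, where $\pi/2<\phi<\min\{\pi,\pi/(2\beta)\}$. In this sector $\Re s^\beta\ge c|s|^\beta$.

\subsection{The model for strictly time fractional diffusion}

\begin{theorem}
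Let $0<\beta<1$, let $(\alpha,\theta)$ be local and let $\mu>0$. For all $N$ and $n\ge1$, the walk \eqref{renew} satisfies
\[
\sum_{j\ne0}\bigl|y_j(t_n)-hG(x_j,t_n)\bigr|\le C_Nn^{-N}.
\]
If $H_F$ is replaced by $\cosh(r/2)/\cosh r$ for $\alpha=2$, or by $e^{-r/2}$ for $\alpha=1$, then
\[
\sum_{j\in\Z}\Bigl|y_j(t_n)-\int_{x_j-h/2}^{x_j+h/2}G(x,t_n)\,dx\Bigr|\le C_Nn^{-N}.
\]
\end{theorem}

\begin{proof}
Let $\alpha=2$. Put $V=\sqrt{1-W^2}$, with the principal branch, and $B=W/(1+V)$. Expanding $1/(1-W\cos\kappa)$ in a Fourier series gives $\sum_{m\ge0}p^{*m}_jW^m=B^{|j|}/V$. By \eqref{count}, for $j\ne0$,
\[
\sum_{n\ge0}y_j(n)z^n=A\,B^{|j|-1},\qquad A=\frac{F\,(1-W)}{(1-z)\,V\,(1+V)} .
\]
We have $\Re V\ge0$, and $1+W$ has no zero on the closed disc. Hence $|B|\le|W|$ and, by \eqref{Wb}, $|A|\le C|1-z|^{\beta/2-1}$.

Now put $z=e^{-s}$, $s=i\omega$ and $r=(s^\beta/\mu)^{1/2}$. By \eqref{WF}, $V^2\simeq\tanh^2r$. For small $\omega$, both $V$ and $\tanh r$ have argument in $[-\pi/4,\pi/4]$, so $|V+\tanh r|\ge c|\omega|^{\beta/2}$. Dividing by this sum gives $V\simeq\tanh r$. Consequently
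\[
B\simeq\frac1{\cosh r+\sinh r}=e^{-r}=:b,\qquad
A\simeq\frac{H_F\cosh r}s\,\tanh\frac r2\;e^{-r}=\frac r{2s}\,e^{-r}=:a .
\]
By \eqref{loc}, $a\,b^{|j|-1}$ is the Laplace transform of $g_j$. In the sector we have $|a|\le C|s|^{\beta/2-1}$ and $|b|\le\exp(-c|s|^{\beta/2})$. Lemma B, with $m=|j|$, gives the first estimate.

Let $\alpha=1$ and $\theta=-1$. Then $y_j(n)=\mathbb P(\nu_n=j)$. By \eqref{count} we may take $A=F(1-W)/(1-z)$ and $B=W$, which satisfy the required bounds by \eqref{Wb}. With $r=s^\beta/\mu$,
\[
B\simeq e^{-r}=:b,\qquad A\simeq\frac{H_F\,(1-e^{-r})}s=\frac rs\,e^{-r}=:a .
\]
Again \eqref{loc} and Lemma B apply.

The two alternative functions $H_F$ have derivatives $-3/(8\mu)$ and $-1/(2\mu)$ at $\sigma=0$, so they are admissible in Lemma~\ref{wait}. In the computations above they multiply $a$ by $(2/r)\sinh(r/2)$, and the bound on $a$ persists. This is exactly the factor produced by integrating $e^{-r|x|}$ over a cell $|x-j|\le1/2$ with $j\ne0$. So Lemma B bounds the sum over $j\ne0$ in the second estimate. The term $j=0$ is no larger than that sum, because both sequences have total mass $1$.
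\end{proof}

\subsection{The model for strictly space-time fractional diffusion}

The solution of \eqref{eq} with initial datum $u_0$ is approximated by
\[
Y_j(n)=\sum_ky_k(n)\,u_0(x_j-x_k).
\]
This is the output of \eqref{renew} when $\delta$ is replaced by the grid values of $u_0$.

\begin{theorem}
Let $0<\beta<1$, let $(\alpha,\theta)$ be non-local and let $\mu>0$. For all $N$ and all $n,J\ge1$, the walk \eqref{renew} satisfies
\[
\sum_{|j|\ge J}\bigl|y_j(t_n)-hG(x_j,t_n)\bigr|\le C_N\bigl(n^{-N}+n^{-\beta}J^{-N}\bigr).
\]
If $u$ solves \eqref{eq} with a Schwartz datum $u_0$, then
\[
\sup_j|Y_j(n)-u(x_j,t_n)|\le C_N\Bigl(n^{-N}\sup|u_0|+h^N\int_\R|\kappa|^N|\widehat u_0(\kappa)|\,d\kappa\Bigr).
\]
\end{theorem}

\begin{proof}
Consider the probabilities of the fractional Poisson process \cite{MNV},
\[
\Pi_m(t)=\int_0^\infty M_\beta(\xi)\,e^{-\xi t^\beta}\frac{(\xi t^\beta)^m}{m!}\,d\xi,\qquad m\ge0 .
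\]
By \eqref{M}, $\sum_m\Pi_m(t)x^m=E_\beta(-(1-x)t^\beta)$ for $|x|\le1$. Hence, for $m\ge1$, the Laplace transform of $\Pi_m$ is $a\,b^{m-1}$, with
\[
b=\frac1{1+s^\beta},\qquad a=\frac{b\,(1-b)}s=s^{\beta-1}b^2 .
\]
In the sector we have $|b|\le(1+c|s|^\beta)^{-1}$ and $|a|\le|s|^{\beta-1}$.

In \eqref{count} put $A=F(1-W)/(1-z)$ and $B=W$. Then $A\simeq a$ and $B\simeq b$ by \eqref{WF}, and \eqref{Wb} supplies the other hypotheses of Lemma B. Recovering the term $m=0$ from the normalization, we obtain
\begin{equation}\label{clock}
\sum_{m\ge0}\bigl|\mathbb P(\nu_n=m)-\Pi_m(n)\bigr|\le C_Nn^{-N}.
\end{equation}
Define
\[
y^*_j(t)=\sum_m\Pi_m(t)\,q^{*m}_j=\int_0^\infty M_\beta(\xi)\,Q_j(\xi t^\beta)\,d\xi .
\]
By \eqref{clock}, $\sum_j|y_j(n)-y^*_j(n)|\le C_Nn^{-N}$. For $j\ne0$, formula \eqref{sub}, Lemma~\ref{kernel} and the boundedness of $M_\beta$ give
\[
|y^*_j(n)-g_j(n)|\le C_N|j|^{-N-1}\int_0^\infty\frac{d\xi}{(1+\xi n^\beta)^2}=C_N\,n^{-\beta}|j|^{-N-1}.
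\]
Summation over $|j|\ge J$ proves the first estimate.

For the second estimate, replacing $y$ by $y^*$ in $Y_j(n)$ costs at most $C_Nn^{-N}\sup|u_0|$. Since $t_n^\beta\psi(\kappa)=n^\beta\mu\psi(h\kappa)$, the function $\sum_ky^*_k(n)u_0(x-x_k)-u(x,t_n)$ has Fourier transform
\[
\widehat u_0(\kappa)\int_0^\infty M_\beta(\xi)\Bigl[e^{-\xi n^\beta\varphi(h\kappa)}-e^{-\xi n^\beta\mu\psi(h\kappa)}\Bigr]d\xi .
\]
The bracket is at most $C_N|h\kappa|^N$ in modulus, uniformly in $\xi$ and $n$. For small $|h\kappa|$ this follows from \eqref{theta} and $ve^{-cv|h\kappa|^\alpha}\le C|h\kappa|^{-\alpha}$. Otherwise it follows from the trivial bound $2$. Fourier inversion completes the proof.
\end{proof}

If $t_n\ge\varepsilon$, then $n\ge\varepsilon\mu^{-1/\beta}h^{-\alpha/\beta}$. If $|x_j|\ge\varepsilon$, then $|j|\ge\varepsilon/h$. Since $N$ is arbitrary, Theorems 1--3 imply \eqref{main} in all the cases stated.

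\section{Concluding discussion}

On the grid and with the scaling of \cite{GMMPP}, one fixed set of transition probabilities attains all orders of convergence at once. The parameter $\mu$ is unrestricted. In \cite{GMMPP} it must stay below a bound that tends to zero as $\alpha\to1$.

Estimate \eqref{clock} does not involve the jump law. The same integer waiting times therefore discretize ${}_tD_*^\beta u=(P-I)u$ for any Markov operator $P$, on any state space, with error $O(n^{-N})$ in total variation.

The results have limits. For $\beta<1$ the Green function is not smooth at $x=0$, and Theorem 3 gives infinite order only away from that point. With $J=1$ it gives $O(n^{-\beta})$. For $\alpha=2$ we obtain infinite order for the Green function and its cell masses, but we do not claim it for general smooth data. Bounded domains are not treated.

Finally, the constants are not uniform in the parameters. The correcting weights may lie far out in the tails, especially when $\alpha$ is near $2$ or $\beta$ is near $1$, and the asymptotic regime may then begin only on fine grids. We report no simulations, and the choice of corrections that minimizes the constants remains open.

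\appendix
\section*{Appendix A: Prescribing moments under a power tail}

By a classical theorem of Boas \cite{Boas}, every real sequence is the moment sequence of a signed measure on the half-line. We need a lattice version in which the measure is dominated by a given tail. The inductive construction follows the pattern of Borel's lemma on Taylor series.

\begin{lemmaA}
Let $\gamma,\varepsilon>0$ and $K\ge1$. Let $m_0,m_1,\dots$ be real numbers with $m_l=0$ for $l\le\gamma$. There is a real sequence $(d_k)_{k\ge K}$, decreasing faster than every power of $k$, such that
\[
|d_k|\le\varepsilon k^{-1-\gamma},\qquad\sum_kk^ld_k=m_l\quad(l=0,1,2,\dots).
\]
\end{lemmaA}

\begin{proof}
For integers $l\ge0$ and $L\ge1$, put $R=(l+1)L$ and
\[
e^{l,L}_k=\frac{(-1)^{l-j}}{l!\,L^{l+1}}\binom lj\qquad\text{for }R+jL<k\le R+(j+1)L,\quad0\le j\le l,
\]
with $e^{l,L}_k=0$ elsewhere. This block is supported in $(R,2R]$ and is bounded by $2L^{-l-1}$. Summing a function against it adds up $L$ of its $l$-th differences of step $L$ and divides by $l!\,L^{l+1}$. Hence the moments of the block of order less than $l$ vanish, and its $l$-th moment is $1$.

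We define blocks $d^l$ inductively, with $d^l=0$ for $l\le\gamma$. For $l>\gamma$ put
\[
\lambda_l=m_l-\sum_{l'<l}\sum_kk^ld^{l'}_k,\qquad d^l=\lambda_l\,e^{l,L}.
\]
Here $L$ is taken so large that $(R,2R]$ lies to the right of $K$ and of all earlier blocks, and that
\[
2|\lambda_l|\,L^{-l-1}\le\min\bigl\{\varepsilon(2R)^{-1-\gamma},\,(2R)^{-l}\bigr\}.
\]
This is possible because $l>\gamma$.

Let $d=\sum_ld^l$. On the $l$-th block, $|d_k|\le\min\{\varepsilon k^{-1-\gamma},k^{-l}\}$. So $d$ obeys the required bound and decreases rapidly, and its moments may be summed block by block. Blocks with index greater than $l$ do not contribute to the $l$-th moment, which therefore equals $m_l$.
\end{proof}

\section*{Appendix B: Comparing discrete and continuous time}

\begin{lemmaB}
For $m\ge1$, let $P_m(n)$ be bounded sequences and $\Pi_m(t)$ bounded continuous functions on $t>0$, with
\[
\sum_{n\ge0}P_m(n)z^n=A(z)B(z)^{m-1},\qquad\int_0^\infty e^{-st}\,\Pi_m(t)\,dt=a(s)b(s)^{m-1}
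\]
for $|z|<1$ and $\Re s>0$. Assume the following, for some $\eta\in(0,1)$.
\begin{enumerate}
\item[(i)] $A$ and $B$ are continuous on the closed unit disc minus $\{1\}$, and smooth on the unit circle minus $\{1\}$. They satisfy $|A|\le C|1-z|^{-\eta}$, $|B|\le1$, and $|B(e^{-i\omega})|\le1-c|\omega|^\beta$ for $0<|\omega|\le\pi$.
\item[(ii)] $a$ and $b$ are analytic in a sector $|\arg s|<\phi$ with $\phi>\pi/2$. There they satisfy $|a|\le C|s|^{-\eta}$ and $|b|\le1-c\min\{|s|^\beta,1\}$.
\item[(iii)] $A(e^{-i\omega})\simeq a(i\omega)$ and $B(e^{-i\omega})\simeq b(i\omega)$.
\end{enumerate}
Then $\sum_{m\ge1}|P_m(n)-\Pi_m(n)|\le C_Nn^{-N}$ for all $N$ and $n\ge1$.
\end{lemmaB}

\begin{proof}
We evaluate $A,B$ at $e^{-i\omega}$ and $a,b$ at $i\omega$. Let $N\ge2$, and fix a cut-off $\chi$ of small support. Below, $\lambda$ denotes a number in $(0,1)$.

\emph{High frequencies, discrete time.} By Cauchy's formula on circles approaching the unit circle, and by dominated convergence,
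\[
P_m(n)=\frac1{2\pi}\int_{-\pi}^\pi e^{in\omega}AB^{m-1}\,d\omega .
\]
The function $(1-\chi)AB^{m-1}$ has a smooth periodic extension, whose $N$-th derivative is at most $C_Nm^N\lambda^m$. After $N$ integrations by parts, its contribution to $P_m(n)$ is at most $C_Nm^N\lambda^mn^{-N}$.

\emph{High frequencies, continuous time.} Extend $\Pi_m$ by zero to $t\le0$. Letting $\Re s\downarrow0$ and using (ii), we see that $\Pi_m$ is the inverse Fourier transform of $ab^{m-1}$ in the sense of tempered distributions. Cauchy's estimates on discs of radius $c|\omega|$ give
\[
\bigl|\partial_\omega^N[(1-\chi)ab^{m-1}]\bigr|\le C_N\lambda^m(1+|\omega|)^{-N}.
\]
So the inverse transform of $(1-\chi)ab^{m-1}$ is continuous for $t>0$ and is bounded there by $C_N\lambda^mt^{-N}$. Since $\Pi_m$ is continuous, its splitting into low and high frequencies holds pointwise for $t>0$.

\emph{Low frequencies.} It remains to estimate $\int e^{in\omega}\Delta_m\,d\omega$, where
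\[
\Delta_m=\chi\,(AB^{m-1}-ab^{m-1})=\chi\Bigl[(A-a)B^{m-1}+a\,(B-b)\sum_{l=0}^{m-2}B^lb^{m-2-l}\Bigr].
\]
By (ii) and Cauchy's estimates, $a$ and $b$ are moderate. By (iii), so are $A$ and $B$, and $A-a$ and $B-b$ are flat. Hence $\Delta_m$ is smooth on $\R$, and Leibniz' rule gives, for every $M$,
\[
|\partial_\omega^N\Delta_m|\le C_{N,M}\,|\omega|^M\,m^{N+1}(1-c|\omega|^\beta)^m .
\]
The sum over $m$ is at most $C_{N,M}|\omega|^{M-\beta(N+2)}$, which is bounded on the support of $\chi$ if $M$ is large. Integrating by parts $N$ times, we get $\sum_m|\int e^{in\omega}\Delta_m\,d\omega|\le C_Nn^{-N}$. Adding the three contributions proves the lemma.
\end{proof}

\end{document}
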